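\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1,height=614pt,width=400pt,tmargin=117pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\divr}{div}

\title[Explicit solutions for supercritical drifts]
{Explicit discontinuous solutions for supercritical divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimensions $n\ge3$, a time-independent divergence-free drift in $L^{n-\lambda}(\R^n)$ can make bounded solutions of the drift-diffusion equation discontinuous, however small $\lambda>0$ is. This was proved by Filonov in the elliptic case and by Wu in the elliptic and parabolic cases. We give a proof that uses only calculus. For a drift obtained by one integration, $V=(1+|x|^\alpha)x_1/|x|$ solves the elliptic equation and $x_3+tV$ solves the parabolic equation. The method also applies to a toy model of the axi-symmetric Navier-Stokes equations.
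\end{abstract}

\maketitle

\section{Introduction}

\subsection{De Giorgi-Nash-Moser theory and drifts}

De Giorgi \cite{DG} and Nash \cite{Nash} completed the solution of Hilbert's 19th problem by proving that solutions of uniformly elliptic equations in divergence form are H\"older continuous, and Moser \cite{Moser} added the Harnack inequality. Nash was motivated by viscous fluids, where diffusion comes together with transport by a rough velocity field. For an incompressible fluid, the model equation is
\begin{equation}\label{para}
\partial_t v-\Delta v+u\cdot\nabla v=0,\qquad \divr u=0,
\end{equation}
and its stationary version is
\begin{equation}\label{elli}
-\Delta v+u\cdot\nabla v=0,\qquad \divr u=0.
\end{equation}
Magnifying a ball of radius $R$ to unit size replaces a time-independent drift $u(x)$ by $Ru(Rx)$, which multiplies its $L^p(\R^n)$ norm by $R^{1-n/p}$. Accordingly, $L^p$ is called subcritical for $p>n$, critical for $p=n$ and supercritical for $p<n$.

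We write $B_R$ for the ball of radius $R$ about the origin, and $B=B_1$. A weak solution is a distributional solution in $H^1$ for \eqref{elli}, and in $L^\infty_tL^2_x\cap L^2_tH^1_x$ for \eqref{para}. All our drifts belong to $L^2$, so $u\cdot\nabla v$ is integrable and equals $\divr(uv)$.

\subsection{The parabolic equation}

H\"older continuity for subcritical drifts is classical; see Aronson \cite{Aronson}. For divergence-free drifts it has been extended to large critical classes by Osada \cite{Osada}, by Friedlander and Vicol \cite{FV}, and by Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ}. In the opposite direction, Silvestre, Vicol and Zlato\v s \cite{SVZ} produced discontinuities from supercritical drifts in the plane, using either fractional diffusion or time-dependent drifts. Building on their method, Wu proved the following result.

\begin{theorem}[{Wu, \cite[Theorem 1.2]{Wu}}]\label{thm_para}
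Let $n\ge3$, $\lambda\in(0,n-1)$ and $T>0$. For some time-independent divergence-free $u\in L^{n-\lambda}(\R^n)$, equation \eqref{para} admits a bounded weak solution in $B\times[0,T]$ that is discontinuous at the origin at time $T$. Its initial and boundary values can be taken smooth.
\end{theorem}

We prove this by writing the solution down. For a small $\alpha>0$, it is
\begin{equation}\label{solutions}
v(x,t)=x_3+tV(x),\qquad\text{where}\quad V(x):=\big(1+|x|^\alpha\big)\frac{x_1}{|x|}.
\end{equation}
Thus a linear initial datum is discontinuous at every positive time.

\subsection{The elliptic equation}

For $n\ge3$ and $u\in L^n$, weak solutions of \eqref{elli} are H\"older continuous by a theorem of Stampacchia \cite{Stamp}. The authors of \cite{SSSZ} found a discontinuous bounded solution with $n=3$ and $u\in L^1$, and conjectured that no norm $\|u\|_{L^{n-\lambda}}$ yields an a priori H\"older estimate. This was settled by Filonov, and later by Wu with a different proof.

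\begin{theorem}[{Filonov, \cite{Fil}; Wu, \cite[Theorem 1.7]{Wu}}]\label{thm_elli}
Let $n\ge3$ and $\lambda\in(0,n-1)$. For some divergence-free $u\in L^{n-\lambda}(\R^n)$, equation \eqref{elli} admits a bounded weak solution in $B$ that is discontinuous at the origin.
\end{theorem}

Here our solution is $V$ itself, with the same drift as in Theorem \ref{thm_para}.

The earlier proofs begin by choosing the drift, and must then estimate an unknown solution. They truncate the drift, solve the truncated problems, prove a uniform lower bound near the origin, and pass to the limit by energy and interior regularity estimates. The lower bound comes from a diffusion process in \cite{SSSZ} and \cite[Section 5]{Wu}, from a barrier in a cone in \cite{Fil}, and from a moving subsolution in \cite[Section 3]{Wu}.

We begin with the solution, and none of these steps is needed. The term $|x|^\alpha$ in \eqref{solutions} gives $\partial_1V$ a lower bound that is almost scale invariant. In each plane parallel to $\e_1$ and $\e_2$ that misses the origin, the equation $u\cdot\nabla V=\Delta V$ can therefore be solved by integrating a stream function along the level curves of $V$, at the cost of a small power. The component $u_3$ is still free, and setting $u_3=-V$ gives the parabolic solution. We give up two features of Wu's examples that are not part of the theorems: those drifts are smooth away from a point, whereas ours is smooth away from a plane, and our parabolic solution has nonzero boundary values.

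Computing a coefficient from a prescribed solution is an old device. For \eqref{elli} it appears in \cite{Fil} without the divergence constraint. Filonov and Shilkin \cite{FS} use it with divergence-free drifts in $L^p$, $p<\frac{n-1}{2}$, and solutions that are singular on a line. The shape of $V$, an angular profile times an increasing factor with a positive limit at the origin, is close to that of the barrier in \cite{Fil}.

\subsection{Connections with axi-symmetric flows}

Let $(r,\theta,z)$ be cylindrical coordinates in $\R^3$. For an axi-symmetric Navier-Stokes flow $u$, the swirl $v=ru_\theta$ vanishes on the axis and satisfies
\begin{equation}\label{toy}
\partial_tv-\Delta v+u\cdot\nabla v+2r^{-1}\partial_rv=0.
\end{equation}
This equation is central to the regularity results \cite{CSYT,KNSS}, which assume critical bounds on $u$. Wu regarded \eqref{toy} as a linear equation with a given drift, and showed that continuity can fail under slightly supercritical bounds. Our method gives this result with a solution that is itself axi-symmetric.

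\begin{theorem}\label{thm_toy}
Let $T>0$, $\beta>0$ and $1\le q<4$. There is an axi-symmetric divergence-free drift $u\in L^q(0,T;H^1(\R^3))$, supported in $B_2$ and smooth for $t<T$, such that
\[
|u(x,t)|\le C\big(|x|^2+T-t\big)^{-(1+\beta)/2}
\]
and the following holds. Equation \eqref{toy} has a smooth bounded axi-symmetric solution $v\in L^\infty_tH^1_x$ in $B\times[0,T)$ that vanishes on the axis, while $\lim_{t\to T}v\ge1$ on $\{z=0,\ r>0\}$.
\end{theorem}

In \cite[Theorem 1.8]{Wu}, the bounds required of $|u|$ are $C|x|^{-1-a}$ and $C(T-t)^{-(1+a)/(2+a)}$ for a given $a>0$. Both follow on taking $\beta=a/(2+a)$, with a constant that depends on $a$, $q$ and $T$.

\subsection{The dimension $n=2$}

For time-independent drifts in the plane, the $L^1$ norm of $u$ already gives an a priori logarithmic modulus of continuity \cite{SSSZ,SVZ}. Our construction needs a third variable in order to work in planes that miss the origin. It also uses the local integrability of $|x|^{-2}$.

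\subsection{Organization of the paper}

The drift is built in Lemmas \ref{stream} and \ref{drift}. Theorems \ref{thm_para} and \ref{thm_elli} follow from these two lemmas by substitution, in Sections \ref{sec_para} and \ref{sec_elli}. Section \ref{sec_toy} proves Theorem \ref{thm_toy} and is not used elsewhere.

\section{Construction of the drift}\label{sec_drift}

Let $n\ge3$ and $\alpha\in(0,1)$. Constants $C$ may depend on $n$ and $\alpha$. Write $x=(x_1,x_2,x')$ with $x'=(x_3,\dots,x_n)$, and set
\[
\Omega:=\{x'\neq0\},\qquad \nabla^\perp:=(\partial_2,-\partial_1,0,\dots,0),\qquad k(s):=\frac{1+s^\alpha}{s}.
\]
The function $V=x_1k(|x|)$ is a sum of two functions that are smooth away from the origin and homogeneous of degrees $0$ and $\alpha$. Hence
\begin{equation}\label{upper}
|\nabla^jV|\le C_j|x|^{-j}\quad\text{on bounded sets, for every } j\ge0.
\end{equation}
Moreover,
\begin{equation}\label{lower}
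\partial_1V=\Big(1-\frac{x_1^2}{|x|^2}\Big)\frac{1+|x|^\alpha}{|x|}+\frac{x_1^2}{|x|^2}\,\alpha|x|^{\alpha-1}\ \ge\ \alpha|x|^{\alpha-1}.
\end{equation}

On every line in $\Omega$ parallel to $\e_1$, the function $V$ runs from $-\infty$ to $\infty$ with positive derivative. So $x\mapsto(V(x),x_2,x')$ is a diffeomorphism of $\Omega$ onto itself, and each $f\in C^\infty(\Omega)$ can be written as $f(x)=\tilde f(V(x),x_2,x')$ for a unique $\tilde f\in C^\infty(\Omega)$. Define
\[
If(x):=\int_0^{x_2}\tilde f\big(V(x),s,x'\big)\,ds,\qquad Df:=\frac{\partial_1f}{\partial_1V}.
\]
Thus $I$ integrates along a level curve of $V$, and $D$ corresponds to differentiating $\tilde f$ in its first argument.

\begin{lemma}\label{stream}
For every $f\in C^\infty(\Omega)$,
\begin{equation}\label{chain}
\nabla^\perp If=f\,\e_1+(IDf)\,\nabla^\perp V,\qquad\text{and so}\qquad \nabla^\perp If\cdot\nabla V=f\,\partial_1V.
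\end{equation}
If $|f|\le|x|^{-1-\gamma}$ in $\Omega$ for some $\gamma>0$, then $|If|\le C_\gamma|x'|^{-\gamma}$.
\end{lemma}

\begin{proof}
The chain rule gives $\partial_1If=(IDf)\,\partial_1V$ and $\partial_2If=f+(IDf)\,\partial_2V$, which is \eqref{chain}. The integrand in $If(x)$ is the value of $f$ at a point of the form $(y_1,s,x')$. Therefore
\[
|If(x)|\le\int_\R\big(s^2+|x'|^2\big)^{-(1+\gamma)/2}\,ds=C_\gamma|x'|^{-\gamma}.\qedhere
\]
\end{proof}

The drift is the sum of a bounded rotation, which sets $u_3$, and a planar flow supplied by Lemma \ref{stream}.

\begin{lemma}\label{drift}
Let $2\le p<n$ and $3\alpha p<n-p$. There is a compactly supported, weakly divergence-free $u\in L^p(\R^n)$ such that
\begin{equation}\label{identities}
u\cdot\nabla V=\Delta V\quad\text{and}\quad u_3=-V\qquad\text{in } B\cap\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B$, and put
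\[
b:=\chi\,k(|x|)\,(x_3\e_1-x_1\e_3),\qquad F:=\chi\,(\Delta V-b\cdot\nabla V),\qquad f:=\frac{F}{\partial_1V}.
\]
The drift is defined on $\Omega$, hence almost everywhere, by
\begin{equation}\label{u}
u:=b+\nabla^\perp(\chi\,If).
\end{equation}
In $B\cap\Omega$ we have $u_3=b_3=-V$, and \eqref{chain} gives $u\cdot\nabla V=b\cdot\nabla V+F=\Delta V$. This proves \eqref{identities}.

Next we estimate $u$. Since $|b|+|x||\nabla b|\le C$, the bound \eqref{upper} gives $|F|+|x||\nabla F|\le C|x|^{-2}$. As $F$ vanishes outside $B_2$, it follows from \eqref{upper} and \eqref{lower} that, throughout $\Omega$,
\begin{equation}\label{fbound}
|f|+|Df|\le\frac{|F|}{\partial_1V}+\frac{|\partial_1F|}{(\partial_1V)^2}+\frac{|F|\,|\partial_1^2V|}{(\partial_1V)^3}\le C|x|^{-1-3\alpha}.
\end{equation}
Lemma \ref{stream} now yields $|If|+|IDf|\le C|x'|^{-3\alpha}$. By \eqref{chain}, in $B_2\cap\Omega$,
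\begin{equation}\label{ubound}
|u|\le C\big(1+|If|+|f|+|IDf|\,|\nabla V|\big)\le C|x|^{-1}|x'|^{-3\alpha}.
\end{equation}
In polar coordinates,
\[
\int_{\R^n}|u|^p\,dx\le C\int_0^2s^{\,n-1-p-3\alpha p}\,ds\int_{S^{n-1}}|\omega'|^{-3\alpha p}\,d\omega .
\]
Here $\omega'$ has $n-2$ components, and both integrals converge because $3\alpha p<n-p\le n-2$.

Finally, consider the divergence. The field $\nabla^\perp(\chi If)$ is tangent to the planes parallel to $\e_1,\e_2$. On almost every such plane it is smooth, compactly supported and divergence-free. The same is true of $b$ and the planes parallel to $\e_1,\e_3$. Both fields are integrable, so Fubini's theorem gives $\int u\cdot\nabla\varphi\,dx=0$ for all $\varphi\in C_c^\infty(\R^n)$.
\end{proof}

Theorems \ref{thm_para} and \ref{thm_elli} need nothing more. Since the conjecture in \cite{SSSZ} concerns smooth drifts and solutions, we also record a smooth version.

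\begin{corollary}\label{smooth}
Let $p$ and $\alpha$ be as in Lemma \ref{drift}. For $\epsilon\in(0,1)$, set $\rho:=(|x|^2+\epsilon^2)^{1/2}$ and $V_\epsilon:=x_1k(\rho)$. There are divergence-free $u_\epsilon\in C_c^\infty(B_2)$, bounded in $L^p$ uniformly in $\epsilon$, such that the pair $u_\epsilon,V_\epsilon$ satisfies \eqref{identities} in all of $B$.
\end{corollary}

\begin{proof}
The function $V_\epsilon$ is the restriction to $\{x_{n+1}=\epsilon\}$ of the function $V$ in dimension $n+1$. It therefore satisfies \eqref{upper} and \eqref{lower} with $\rho$ in place of $|x|$, uniformly in $\epsilon$, and $(V_\epsilon,x_2,x')$ is a smooth coordinate system on all of $\R^n$. Define $u_\epsilon$ by \eqref{u}, using $V_\epsilon$ and $k(\rho)$ in place of $V$ and $k(|x|)$. This field is smooth and divergence-free, and \eqref{identities} holds as before. The right side of \eqref{fbound} becomes $C\rho^{-1-3\alpha}\le C|x|^{-1-3\alpha}$, so \eqref{ubound} is unchanged.
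\end{proof}

\section{The parabolic case}\label{sec_para}

\begin{proof}[Proof of Theorem \ref{thm_para}]
Let $p:=\max\{2,n-\lambda\}$, choose $\alpha\in(0,1)$ with $3\alpha p<n-p$, and take $u$ from Lemma \ref{drift}. Since $u$ has compact support, it belongs to $L^2(\R^n)\cap L^{n-\lambda}(\R^n)$.

By \eqref{upper}, $V$ is bounded in $B$ and $|\nabla V|^2+|\nabla^2V|\le C|x|^{-2}$, which is integrable there because $n\ge3$. These classical derivatives are also weak derivatives, since almost every line parallel to a coordinate axis misses the origin. Thus
\begin{equation}\label{sobolev}
V\in L^\infty(B)\cap H^1(B)\cap W^{2,1}(B).
\end{equation}
Hence $v:=x_3+tV$ is bounded and lies in $L^\infty(0,T;H^1(B))$, and each term of \eqref{para} is an integrable function. By \eqref{identities},
\[
\partial_tv-\Delta v+u\cdot\nabla v=(V+u_3)+t\,(u\cdot\nabla V-\Delta V)=0
\]
almost everywhere in $B\times(0,T)$. So $v$ is a weak solution. Its initial value is $x_3$, and on $\partial B$ it equals $x_3+2tx_1$.

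For each $t>0$, the function $v(\cdot,t)$ is continuous away from the origin, and $v(\pm s\e_1,t)\to\pm t$ as $s\downarrow0$. It is therefore discontinuous at the origin, and remains so after any change on a null set. This holds in particular for $t=T$.
\end{proof}

\section{A toy model for the axi-symmetric Navier-Stokes equations}\label{sec_toy}

To prove Theorem \ref{thm_toy}, we use $V$, $I$ and $D$ from Section \ref{sec_drift} with $n=3$, evaluated at the point $(r,z,\sqrt{T-t})$ for $0\le t<T$. Thus
\[
\rho:=(r^2+z^2+T-t)^{1/2},\qquad V=r\,k(\rho).
\]
We allow $r$ to be negative, and write $\partial^j$ for any derivative of order $j$ in $(r,z)$. All estimates in this section are for $r^2+z^2\le4$, and constants may also depend on $T$.

Say that a smooth function $g$ has \emph{order} $m$ if $|\partial^jg|\le C_j\rho^{\,m-j(1+\alpha)}$ for all $j\ge0$. Orders add under multiplication. The bound in $H^1$ requires the following estimate for derivatives of the stream function.

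\begin{lemma}\label{higher}
The function $1/\partial_rV$ has order $1-\alpha$. If $g$ has order $m$ and vanishes for $r^2+z^2\ge4$, and if $2j\alpha-1<m\le0$, then
\[
|\partial^jIg|\le C\rho^{\,m+1-j-2j\alpha}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_toy}]
Choose $\alpha>0$ with $7\alpha<\min\{1,\beta\}$ and $q(1+14\alpha)<4$, and let
\[
v:=V^2=\frac{r^2}{\rho^2}\,(1+\rho^\alpha)^2 .
\]
This function is bounded and smooth in $B\times[0,T)$, and $|\nabla v|\le C/\rho$ shows that $v\in L^\infty_tH^1_x$. It vanishes on the axis and tends to $(1+r^\alpha)^2$ on $\{z=0,\ r>0\}$ as $t\to T$. The product rule gives
\begin{equation}\label{H}
\Delta v-\frac2r\partial_rv-\partial_tv=r^2H,\qquad H:=\Big(\partial_r^2+\frac3r\partial_r+\partial_z^2-\partial_t\Big)k(\rho)^2 .
\end{equation}
The operator in parentheses maps $\rho^a$ to $\frac{11}2a\rho^{a-2}+a(a-2)(r^2+z^2)\rho^{a-4}$, and $k(\rho)^2$ is a sum of such powers with $a\ge-2$. So $H$ is smooth and even in $r$, and it has order $-4$.

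With the radial cutoff $\chi$ viewed as a function of $(r,z)$, define
\[
f:=\frac{\chi\,r^2H}{2k(\rho)\,\partial_rV},\qquad \Psi:=\chi\,If,\qquad (u_r,u_\theta,u_z):=\frac1r\big(\partial_z\Psi,\,0,\,-\partial_r\Psi\big).
\]
Since $V$ is odd in $r$, while $f$ is even in $r$ and vanishes at $r=0$, the function $\Psi$ is even in $r$ and vanishes at $r=0$. Hence $u_r/r$ and $u_z$ are smooth and even in $r$, and $u$ is a smooth divergence-free field on $\R^3$ for $t<T$. In $B$, \eqref{chain} gives
\[
u\cdot\nabla v=\frac{2V}{r}\,f\,\partial_rV=r^2H .
\]
Together with \eqref{H}, this is \eqref{toy}.

It remains to estimate $u$. The factors $\chi r^2$, $H$, $1/k(\rho)$ and $1/\partial_rV$ have orders $2$, $-4$, $1$ and $1-\alpha$. So $f$ has order $-\alpha$, and Lemma \ref{higher} gives
\[
|\partial^j\Psi|\le C\rho^{\,1-j-7\alpha},\qquad 0\le j\le3 .
\]
We claim that
\begin{equation}\label{toybound}
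\rho^{-1}|u|+|\partial u_r|+|\partial u_z|+|u_r/r|\le C\rho^{-2-7\alpha}.
\end{equation}
Where $r\ge\rho/2$, this follows from the product rule. Where $0\le r<\rho/2$, we use the formula $h/r=\int_0^1(\partial_rh)(sr,z,t)\,ds$, valid when $h$ vanishes at $r=0$. Along this segment $\rho$ changes by at most a factor of $2$. Taking $h=\partial\Psi$ bounds the first three terms of \eqref{toybound}, and then taking $h=u_r$ bounds the last.

Since $7\alpha<\beta$, \eqref{toybound} implies the stated pointwise bound. Its last three terms control the full gradient of $u$, so
\[
\|u(t)\|_{H^1}^2\le C\int_{\R^3}\big(|x|^2+T-t\big)^{-2-7\alpha}\,dx\le C(T-t)^{-(1+14\alpha)/2}.
\]
By the choice of $\alpha$, it follows that $u\in L^q_tH^1_x$.
\end{proof}

We now prove the lemma.

\begin{proof}[Proof of Lemma \ref{higher}]
The derivative $\partial^j(1/\partial_rV)$ is a linear combination of terms $(\partial_rV)^{-1-l}\prod_{i=1}^l\partial^{j_i}\partial_rV$ with $l\le j$ and $\sum j_i=j$. By \eqref{upper} and \eqref{lower}, each is at most $C\rho^{\,1-\alpha-j-l\alpha}$ in absolute value. This proves the first assertion. It also shows that $Dg$ has order $m-2\alpha$ whenever $g$ has order $m$.

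We prove the second assertion by induction on $j$. For $j=0$, since $-1<m\le0$,
\[
|Ig|\le C\int_0^{|z|}s^m\,ds\le C\rho^{\,m+1}.
\]
For $j\ge1$, \eqref{chain} expresses $\partial^jIg$ as a linear combination of $\partial^{j-1}g$ and of products $\partial^l(IDg)\,\partial^{j-l}V$ with $0\le l<j$. The first is bounded by $C\rho^{\,m+1-j-(j-1)\alpha}$. Since $2l\alpha-1<m-2\alpha$, the induction hypothesis applies to $Dg$, and bounds the products by $C\rho^{\,m+1-j-2(l+1)\alpha}$. All these exponents are at least $m+1-j-2j\alpha$.
\end{proof}

\section{The elliptic case}\label{sec_elli}

\begin{proof}[Proof of Theorem \ref{thm_elli}]
Take $\alpha$ and $u$ as in Section \ref{sec_para}. By \eqref{sobolev} and the first identity in \eqref{identities}, $V$ is a bounded weak solution of \eqref{elli} in $B$. It is continuous away from the origin, and $V(\pm s\e_1)\to\pm1$ as $s\downarrow0$.
\end{proof}

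\begin{remark}
The same example violates the scale-invariant Harnack inequality. For $0<R\le\frac12$, the function $h:=V+1+(2R)^\alpha$ is a nonnegative solution of \eqref{elli} in $B_{2R}$, and hence a stationary solution of \eqref{para}. It satisfies $\sup_{B_R}h\ge2$ and $\inf_{B_R}h=(2^\alpha-1)R^\alpha$. The ratio of these two numbers is unbounded as $R\to0$.
\end{remark}

\begin{remark}
The smooth solutions in Corollary \ref{smooth} satisfy $|V_\epsilon|\le3$ in $B$ and $V_\epsilon(\epsilon\e_1)-V_\epsilon(0)\ge1/\sqrt2$. So even for smooth drifts and solutions, no interior modulus of continuity for \eqref{elli} depends only on $\|v\|_{L^\infty}$ and $\|u\|_{L^{n-\lambda}}$. This gives the conjecture of \cite{SSSZ} in its original a priori form. The solutions $x_3+tV_\epsilon$ show the same for \eqref{para}.
\end{remark}

\end{document}
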